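\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\en}{end}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\To}{\longrightarrow}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remarks}[Theorem]{Remarks}

\begin{document}

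\title{The regularity of Ext and Tor modulo powers of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The regularity of $\Ext^k_R(L,M/I^nN)$ and of $\Tor_k^R(L,M/I^nN)$ is shown to be eventually linear in $n$, and to be a maximum of linear functions in the case of several ideals. This answers a question of Ghosh, Nanduri and Pramanik.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R=R_0[x_1,\ldots,x_d]$ be a standard graded algebra over a Noetherian ring $R_0$, where $\deg x_i=1$, and set $R_+=(x_1,\ldots,x_d)$. For a graded module $X$ we write $\en X=\sup\{l : X_l\neq 0\}$. The regularity of a finitely generated graded $R$-module $X$ is
\[
\reg X=\max_i\{\en H^i_{R_+}(X)+i\}.
\]
The maximum of the empty set is $-\infty$, and so is $\reg 0$.

We fix graded ideals $I_1,\ldots,I_r$ of $R$. For each $I_i$ we choose finitely many nonzero homogeneous generators $f_{ij}$, and we denote by $D_i$ the set of their degrees. Set $D=D_1\times\cdots\times D_r$ and $I^n=I_1^{n_1}\cdots I_r^{n_r}$ for $n\in\NN^r$. By $n\gg0$ we mean that all $n_i$ are large. We call a function $\lambda\colon\NN^r\to\ZZ\cup\{-\infty\}$ {\em admissible} if there are $s\geq 0$, vectors $w_1,\ldots,w_s\in D$ and integers $b_1,\ldots,b_s$ such that
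\[
\lambda(n)=\max\{w_1\cdot n+b_1,\ldots,w_s\cdot n+b_s\}\quad\text{for}\quad n\gg0.
\]

For one ideal in a polynomial ring over a field, Cutkosky, Herzog and Trung \cite{CHT} and Kodiyalam \cite{K} proved that $\reg I^n$ is eventually linear. Trung and Wang \cite{TW} extended this to $\reg I^nM$ for finitely generated graded modules $M$ over any $R$. For several ideals, Bruns and Conca \cite{BC} showed that $\reg I^n$ is admissible.

Now let $L$ and $M$ be finitely generated graded $R$-modules, let $N\subset M$ be a graded submodule, and fix $k\geq0$. Let $F$ be one of the functors $\Ext^k_R(L,-)$ and $\Tor_k^R(L,-)$, and set
\[
G=F(M)\quad\text{and}\quad G_n=F(M/I^nN).
\]
In \cite[Section 1]{GNP}, Ghosh, Nanduri and Pramanik raised the following

\medskip\noindent
{\bf Question.}\ {\em What is the exact behaviour of $\reg G_n$ for $n\gg0$?}

\medskip\noindent
The results above do not apply directly, since $\bigoplus_nG_n$ is usually not finitely generated over the Rees algebra. Other invariants of $G_n$ are well understood. Katz and West \cite{KW} showed that the associated primes stabilize, and Se \cite{S} and Banda and Melkersson \cite{BM} obtained stability theorems of this kind for coherent functors. As for the regularity, Ghosh \cite{G} gave a linear upper bound when $R_0$ is Artinian local. The best result so far is the main theorem of \cite{GNP}. It says that $\reg G_n$ is either eventually equal to $\reg G$ or admissible, under two hypotheses: some $I_i$ is contained in $R_+$, and either $G$ or all $G_n$ with $n\gg0$ are $R_+$-torsion. The second hypothesis leaves out every case in which both $G$ and the $G_n$ define nonzero sheaves on $\operatorname{Proj}R$, even for one ideal in a polynomial ring.

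In Section 1 we answer the question in general: neither hypothesis is needed. In \cite{GNP} the torsion condition is used to compute the regularity exactly along short exact sequences. We pass to Koszul homology first. All modules are then annihilated by $R_+$, and the finiteness properties of the family are preserved.

In Section 2 we consider one ideal $I\subset R_+$ and describe the slope of $\reg G_n$ by means of reductions, as was done for $\reg I^nN$ in \cite{K} and \cite{TW}.

In Section 3 we let $k$ vary as well. Over a complete intersection, Ghosh and Puthenpurakal \cite{GP} gave upper bounds for the regularity of such Ext modules which are linear in $k$ and $n$. Chardin, Ghosh and Nemati \cite{CGN} proved that $\reg\Ext^k_R(L,M)$ is eventually linear for even $k$ and for odd $k$. We show that for each parity of $k$ the regularity of $\Ext^k_R(L,M/I^nN)$ is eventually a maximum of linear functions of $k$ and $n$.

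\section{The regularity in a fixed homological degree}

The answer to the question is given by

\begin{Theorem}\label{main}
At least one of the following holds.
\begin{enumerate}
\item[(a)] The natural map $G\to G_n$ is an isomorphism for all $n\gg0$.
\item[(b)] The function $\reg G_n$ is admissible.
\end{enumerate}
In particular, if $r=1$, then either $G_n=0$ for $n\gg0$, or $\reg G_n=wn+b$ for $n\gg0$ with $w\in D_1\cup\{0\}$ and $b\in\ZZ$.
\end{Theorem}

The proof needs some preparation. We compute regularity from Koszul homology with respect to ${\bf x}=x_1,\ldots,x_d$. By \cite[Theorem 8.1.3]{BCRV}, every finitely generated graded $R$-module $X$ satisfies
\begin{equation}\label{koszul}
\reg X=\max\{\en H_j({\bf x};X)-j : 0\leq j\leq d\}.
\end{equation}

Let $B=R_0[z_{ij}]$ be a polynomial ring in finitely many variables, where $1\leq i\leq q$. We grade it by $\ZZ\times\ZZ^q$, with $R_0$ in degree $0$ and $\deg z_{ij}=(d_{ij},e_i)$. Here $e_i$ is the $i$th unit vector and the $d_{ij}$ are arbitrary integers. A graded prime ideal $\pp\subset B$ is {\em relevant} if for each $i$ some $z_{ij}$ is not in $\pp$. We then define $w(\pp)\in\ZZ^q$ by
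\[
w(\pp)_i=\max\{d_{ij} : z_{ij}\notin\pp\}.
\]
For a finitely generated graded $B$-module $C$ we set $C_n=\bigoplus_lC_{(l,n)}$, and we let $Z(C)$ be the set of relevant primes in $\Supp C$. The following lemma is essentially known, compare \cite{BC}. We prove it in the form in which it will be used.

\begin{Lemma}\label{end}
There are $\pp_1,\ldots,\pp_s\in Z(C)$ and integers $b_1,\ldots,b_s$ such that
\[
\en C_n=\max\{w(\pp_h)\cdot n+b_h : 1\leq h\leq s\}\quad\text{for}\quad n\gg0.
\]
One has $Z(C)=\emptyset$ if and only if $C_n=0$ for $n\gg0$. If $Z(C)\neq\emptyset$, then
\[
\en C_n=\max\{w(\pp)\cdot n : \pp\in Z(C)\}+O(1)\quad\text{for}\quad n\gg0.
\]
\end{Lemma}

\begin{proof}
Choose a finite graded filtration of $C$ whose factors have the form $(B/\pp)(-b,-a)$ with $\pp$ a graded prime. Then $\en C_n$ is the maximum of the corresponding numbers for the factors. If $\pp$ is not relevant, the factor vanishes in the degrees $n\gg0$. Let $\pp$ be relevant and $n\in\NN^q$. Then $(B/\pp)_n$ is spanned over $R_0$ by monomials in the variables outside $\pp$, and all these monomials are nonzero in the domain $B/\pp$. Thus $\en (B/\pp)_n=w(\pp)\cdot n$. This gives the first formula, where $\pp_1,\ldots,\pp_s$ are the relevant primes of the filtration.

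Any $\pp\in Z(C)$ contains a prime of the filtration. That prime is relevant, so it is one of the $\pp_h$, and $w(\pp)\leq w(\pp_h)$ in each coordinate. The remaining assertions follow.
\end{proof}

Let
\[
\cR=\bigoplus_{n\in\NN^r}I^nt^n\subset R[t]=R[t_1,\ldots,t_r]
\]
be the Rees algebra, graded by $\ZZ\times\NN^r$. Taking $q=r$ and $d_{ij}=\deg f_{ij}$, we have a surjection $B\to\cR/R_+\cR$ with $z_{ij}\mapsto f_{ij}t_i$. For a finitely generated graded $\cR$-module $\cE$ we set $Z(\cE)=Z(\cE/R_+\cE)$, and we regard its elements as primes of $\cR$. They are the relevant primes in $\Supp\cE$ which contain $R_+$. By Lemma \ref{end} and the graded Nakayama lemma,
\begin{equation}\label{vanish}
Z(\cE)=\emptyset\quad\Longleftrightarrow\quad \cE_n=0\ \text{ for }\ n\gg0.
\end{equation}

Let $U$ be a finitely generated graded $R$-module. Then $U[t]=U\otimes_RR[t]$ is a graded $\cR$-module with $U[t]_n=U$ for all $n\in\NN^r$. We call a degree preserving homomorphism of graded $\cR$-modules
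\[
\varphi\colon U[t]\To\cX=\bigoplus_{n\in\NN^r}\cX_n
\]
a {\em comparison map} if $\Ker\varphi$ and $\Coker\varphi$ are finitely generated over $\cR$. Each $\cX_n$ is then finitely generated over $R$. The basic example is the projection
\begin{equation}\label{basic}
M[t]\To M[t]/\cN=\bigoplus_nM/I^nN,\quad\text{where}\quad \cN=\bigoplus_nI^nNt^n.
\end{equation}
The next lemma is a variant of the description of homology modules used by Katz and West \cite{KW} and by Se \cite{S}.

\begin{Lemma}\label{homology}
Let $\varphi\colon U[t]\to\cX$ be a comparison map, and let $P$ be a complex of graded free $R$-modules of finite rank. Then for each $j$ the induced map
\[
H_j(P\otimes_RU)[t]\To H_j(P\otimes_R\cX)
\]
is a comparison map.
\end{Lemma}

\begin{proof}
Let $\cK$, $\cY$ and $\cC$ be the kernel, the image and the cokernel of $\varphi$. The sequences
\[
0\to\cK\to U[t]\to\cY\to0\quad\text{and}\quad 0\to\cY\to\cX\to\cC\to0
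\]
stay exact after tensoring with $P$. The map in question is the composition
\[
H_j(P\otimes U)[t]\stackrel{\alpha}{\To}H_j(P\otimes\cY)\stackrel{\beta}{\To}H_j(P\otimes\cX).
\]
By the long exact homology sequences, $\Ker\alpha$, $\Coker\alpha$, $\Ker\beta$ and $\Coker\beta$ are subquotients of $P_j\otimes\cK$, $P_{j-1}\otimes\cK$, $P_{j+1}\otimes\cC$ and $P_j\otimes\cC$, respectively. As $\cR$ is Noetherian, they are finitely generated. The exact sequences
\[
0\to\Ker\alpha\to\Ker\beta\alpha\to\Ker\beta
\quad\text{and}\quad
\Coker\alpha\to\Coker\beta\alpha\to\Coker\beta\to0
\]
complete the proof.
\end{proof}

\begin{Proposition}\label{formula}
Let $\varphi\colon U[t]\to\cX$ be a comparison map, and set $\cE=\Ker\varphi\oplus\Coker\varphi$. There are $a\in\ZZ\cup\{-\infty\}$ and an admissible function $\lambda$ such that
\[
\reg\cX_n=\max\{a,\lambda(n)\}\quad\text{for}\quad n\gg0.
\]
If some $I_i$ is contained in $R_+$, they can be chosen so that $a=\reg U$ and, for $n\gg0$,
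\[
\lambda(n)=
\begin{cases}
\max\{w(\pp)\cdot n : \pp\in Z(\cE)\}+O(1)&\text{if } Z(\cE)\neq\emptyset,\\
-\infty&\text{if } Z(\cE)=\emptyset.
\end{cases}
\]
\end{Proposition}

\begin{proof}
We divide the argument into four steps.

\medskip
(i) For $j=0,\ldots,d$ set $T_j=H_j({\bf x};U)$. By Lemma \ref{homology}, applied to the Koszul complex $K({\bf x})$, the induced map
\[
\psi_j\colon T_j[t]\To H_j({\bf x};\cX)
\]
is a comparison map. Its kernel $\cK_j$ and its cokernel $\cC_j$ are annihilated by $R_+$, so they are finitely generated graded $B$-modules. Their components of degree $n$ fit into an exact sequence
\[
0\To T_j/\cK_{j,n}\To H_j({\bf x};\cX_n)\To\cC_{j,n}\To0.
\]
Consequently
\begin{equation}\label{split}
\en H_j({\bf x};\cX_n)=\max\{\en (T_j/\cK_{j,n}),\ \en\cC_{j,n}\}.
\end{equation}

\medskip
(ii) We claim that $\en(T_j/\cK_{j,n})$ is constant for $n\gg0$. Choose $n^0\in\NN^r$ such that $\cK_j$ is generated in $\NN^r$-degrees $\leq n^0$. Viewing the components of $\cK_j$ as submodules of $T_j$, we have
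\begin{equation}\label{decrease}
\cK_{j,n+e_i}=I_i\cK_{j,n}\subset\cK_{j,n}\quad\text{for all $n\geq n^0$ and all $i$}.
\end{equation}
Hence $\en(T_j/\cK_{j,n})$ is nondecreasing in each coordinate for $n\geq n^0$. The module $T_j$ is finitely generated and annihilated by $R_+$, so it lives in finitely many degrees. Thus the function attains a largest value $a_j\in\ZZ\cup\{-\infty\}$ at some $n^1\geq n^0$, and it equals $a_j$ for all $n\geq n^1$.

Now set
\[
a=\max_j\{a_j-j\}\quad\text{and}\quad\lambda(n)=\max_j\{\en\cC_{j,n}-j\}.
\]
The function $\lambda$ is admissible by Lemma \ref{end}, and the first assertion follows from (\ref{koszul}) and (\ref{split}).

\medskip
(iii) Next we show that
\begin{equation}\label{support}
Z(\cE)=\bigcup_{j=0}^d\bigl(Z(\cK_j)\cup Z(\cC_j)\bigr).
\end{equation}
Let $\Gamma$ be the complex $U[t]\to\cX$ in homological degrees $1$ and $0$, so that $H_1(\Gamma)=\Ker\varphi$ and $H_0(\Gamma)=\Coker\varphi$. The complex $K({\bf x})\otimes\Gamma$ is the mapping cone of $K({\bf x})\otimes\varphi$. This yields exact sequences
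\[
0\To\cC_j\To H_j(K({\bf x})\otimes\Gamma)\To\cK_{j-1}\To0,
\]
where $\cC_j=\cK_j=0$ for $j\notin\{0,\ldots,d\}$. It therefore suffices to show, for a prime $\pp$ of $\cR$ containing $R_+$, that $\Gamma_\pp$ is exact if and only if $K({\bf x})\otimes\Gamma_\pp$ is exact.

If $\Gamma_\pp$ is exact, then $\varphi_\pp$ is an isomorphism and there is nothing to prove. Otherwise let $h\in\{0,1\}$ be the least index with $H=H_h(\Gamma)_\pp\neq0$. Then
\[
H_h(K({\bf x})\otimes\Gamma_\pp)\cong H/R_+H.
\]
For $h=0$ this is right exactness of the tensor product. For $h=1$ it holds because $\Gamma_\pp$ is then quasi-isomorphic to $H$, placed in degree $1$. Since $H$ is finitely generated over $\cR_\pp$, Nakayama's lemma gives $H/R_+H\neq0$.

\medskip
(iv) Suppose that $I_i\subset R_+$ for some $i$. Then $I_iT_j=0$, and (\ref{decrease}) shows that $\cK_{j,n}=0$ for $n\gg0$. It follows that $a_j=\en T_j$, so that $a=\reg U$ by (\ref{koszul}). It also follows that $Z(\cK_j)=\emptyset$, so that $Z(\cE)=\bigcup_jZ(\cC_j)$ by (\ref{support}). The description of $\lambda$ is now a consequence of Lemma \ref{end}.
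\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a resolution of $L$ by graded free $R$-modules of finite rank. Let $P$ be this resolution in the case of Tor, and its $R$-dual in the case of Ext. Applying Lemma \ref{homology} to $P$ and the map (\ref{basic}), we see that the natural map
\begin{equation}\label{natural}
\varphi\colon G[t]\To\bigoplus_nG_n
\end{equation}
is a comparison map. Let $\cE$, $a$ and $\lambda$ be as in Proposition \ref{formula}.

Suppose that no $I_i$ is contained in $R_+$. Then $0\in D_i$ for all $i$, so constant functions are admissible. Hence $\reg G_n$, which equals $\max\{a,\lambda(n)\}$ for $n\gg0$, is admissible.

Suppose now that $I_i\subset R_+$ for some $i$. If $Z(\cE)=\emptyset$, then (a) holds by (\ref{vanish}). Otherwise $\lambda$ is eventually the maximum of a nonempty set of linear functions. Their coefficients are nonnegative, and the coefficient of $n_i$ is positive. Hence $\lambda(n)>a$ for $n\gg0$, and (b) holds.
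\end{proof}

\section{Slopes and reductions}

In this section $r=1$ and $I=I_1\subset R_+$. A graded ideal $J\subset I$ is an {\em $N$-reduction} of $I$ if $I^{n+1}N=JI^nN$ for $n\gg0$. Let $I_{\leq\delta}$ be the ideal generated by the homogeneous elements of $I$ of degree at most $\delta$. For a finitely generated graded $\cR$-module $\cE$ with $Z(\cE)\neq\emptyset$ we set
\[
\rho(\cE)=\min\{\delta : \cE_{n+1}=(I_{\leq\delta}\,t)\,\cE_n\ \text{ for }\ n\gg0\}.
\]
Thus $\rho(\cN)$ is the least $\delta$ for which $I_{\leq\delta}$ is an $N$-reduction of $I$. By \cite{K} and \cite{TW} this number is the slope of $\reg I^nN$. For the modules $G_n$ we have

\begin{Theorem}\label{slope}
Let $\cE$ be the direct sum of the kernel and the cokernel of the map {\rm(\ref{natural})}, and suppose that Theorem \ref{main}{\rm(a)} fails.
\begin{enumerate}
\item[(a)] There is an integer $b$ such that $\reg G_n=\rho(\cE)n+b$ for $n\gg0$.
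\item[(b)] Every finite homogeneous generating set of every $N$-reduction of $I$ contains an element of degree $\rho(\cE)$. In particular, $\rho(\cE)\leq\rho(\cN)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) We have $Z(\cE)\neq\emptyset$ by (\ref{vanish}). By Proposition \ref{formula}, $\reg G_n$ is eventually linear with slope $w=\max\{w(\pp):\pp\in Z(\cE)\}$. So it remains to prove that
\begin{equation}\label{rho}
\rho(\cE)=\max\{w(\pp):\pp\in Z(\cE)\}.
\end{equation}
The argument applies to any finitely generated graded $\cE$ with $Z(\cE)\neq\emptyset$.

Set $C=\cE/R_+\cE$. By Lemma \ref{end}, $\en C_n$ is eventually linear with slope $w$. If $\cE_{n+1}=(I_{\leq\delta}t)\cE_n$, then $\en C_{n+1}\leq\en C_n+\delta$. This shows that $w\leq\rho(\cE)$.

On the other hand, for each $\pp\in Z(\cE)$ there is a generator $f$ of $I$ of degree $w(\pp)\leq w$ with $ft\notin\pp$. Hence $Z(\cE/(I_{\leq w}t)\cE)=\emptyset$, and (\ref{vanish}) gives $\rho(\cE)\leq w$.

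\medskip
(b) Let $J$ be an $N$-reduction of $I$. Then $\cN$ is finitely generated over the Rees algebra of $J$. Therefore (\ref{basic}) is a comparison map with respect to $J$, and by Lemma \ref{homology} so is (\ref{natural}). We apply Proposition \ref{formula} to $J$ with the given generators. Since $\reg G_n$ is unbounded, its slope is the degree of one of them. For the last assertion take $J=I_{\leq\rho(\cN)}$.
\end{proof}

The inequality in (b) can be strict. Let $K$ be a field, $R=M=N=K[x,y,z]$, $I=(x,y^2)$ and $L=R/(y)$. Then $\rho(\cN)=2$, while
\[
\Ext^1_R(L,R/I^n)=(R/(y,x^n))(1)
\]
has regularity $n-2$. Here neither $G$ nor $G_n$ is $R_+$-torsion. Over a field, however, equality holds in at least one homological degree.

\begin{Theorem}\label{attained}
Suppose that $R_0$ is a field, that $L\neq0$, and that $I^nN\neq0$ for all $n$. Then $\reg\Tor_k^R(L,M/I^nN)$ has slope $\rho(\cN)$ for some $k\leq1$, and $\reg\Ext^k_R(L,M/I^nN)$ has slope $\rho(\cN)$ for some $k\leq d$.
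\end{Theorem}

\begin{proof}
By (\ref{rho}) we can choose $\pp\in Z(\cN)$ with $w(\pp)=\rho(\cN)$. Write $\cK^{(k)}$ and $\cC^{(k)}$ for the kernel and the cokernel of (\ref{natural}) in homological degree $k$. In view of (\ref{rho}) and Theorem \ref{slope}, it suffices to find a $k$ in the stated range such that $\pp$ is in the support of $\cK^{(k)}\oplus\cC^{(k)}$.

In the case of Tor, the long exact sequence attached to (\ref{basic}) gives
\[
0\To\cC^{(1)}\To L\otimes_R\cN\To\cK^{(0)}\To0.
\]
The module $(L\otimes_R\cN)_\pp$ maps onto $(L/R_+L)\otimes_{R_0}(\cN/R_+\cN)_\pp$, which is not zero. So we may take $k=0$ or $k=1$.

In the case of Ext we have exact sequences
\[
0\To\cC^{(k-1)}\To\Ext^k_R(L,\cN)\To\cK^{(k)}\To0,
\]
where $\cC^{(-1)}=0$. Thus we need $\Ext^k_R(L,\cN_\pp)\neq0$ for some $k\leq d$. Let ${\bf y}=y_1,\ldots,y_k$ be a maximal $\cN_\pp$-regular sequence in $\Ann L\subset R_+$. The module $\cN_\pp$ is nonzero and finitely generated over $\cR_\pp$, and $R_+\cR_\pp$ is a proper ideal with $d$ generators. Hence $k\leq d$. With $X=\cN_\pp/({\bf y})\cN_\pp$ we have
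\[
\Ext^k_R(L,\cN_\pp)\cong\Hom_R(L,X).
\]
All elements of $\Ann L$ are zerodivisors on $X$. By prime avoidance, $\Ann L$ lies in the contraction $\qq\subset R$ of an associated prime of $X$. Then $R/\qq$ embeds in $X$, and $\Hom_R(L,R/\qq)\neq0$ because $\qq\in\Supp L$. It follows that $\Hom_R(L,X)\neq0$.
\end{proof}

\section{Complete intersections}

In Theorem \ref{main}, both the linear functions and the point from which on they are valid depend on $k$. Over a complete intersection this dependence can be described for Ext.

Let $Q$ be a Noetherian standard graded ring, let $g_1,\ldots,g_c$ be a homogeneous $Q$-regular sequence with $c\geq1$, and let $R=Q/(g_1,\ldots,g_c)$. We assume that the $R$-module $L$ has a finite resolution by graded free $Q$-modules of finite rank. This is automatic if $Q$ is a polynomial ring over a field.

\begin{Theorem}\label{ci}
Suppose that some $I_i$ is contained in $R_+$, and let $\varepsilon\in\{0,1\}$. There are $s\geq0$ and, for $h=1,\ldots,s$, elements $w_h\in D\cup\{0\}$, $v_h\in\{\deg g_1,\ldots,\deg g_c\}$ and $b_h\in\ZZ$ such that
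\[
\reg\Ext_R^{2m+\varepsilon}(L,M/I^nN)=\max\{w_h\cdot n-v_hm+b_h : 1\leq h\leq s\}
\]
for all $(m,n)\gg0$ in $\NN^{r+1}$.
\end{Theorem}

\begin{proof}
Let $R[\chi]=R[\chi_1,\ldots,\chi_c]$, where $\chi_l$ has cohomological degree $2$ and internal degree $-\deg g_l$. We use the construction of Shamash and Eisenbud \cite[Theorems 7.1 and 7.2]{E}. From a finite graded $Q$-free resolution of $L$ and a system of homogeneous higher homotopies on it, it produces a graded $R$-free resolution $P$ of $L$ with the following property: $E=\Hom_R(P,R)$ is a graded free $R[\chi]$-module of finite rank, and its differential is $R[\chi]$-linear. For every $R$-module $X$ one has $\Ext_R(L,X)=H(E\otimes_RX)$.

Set
\[
U=\bigoplus_m\Ext_R^{2m+\varepsilon}(L,M)
\quad\text{and}\quad
\cX=\bigoplus_{m,n}\Ext_R^{2m+\varepsilon}(L,M/I^nN).
\]
The module $U$ is a subquotient of $E\otimes_RM$, so it is finitely generated over $R[\chi]$. By the long exact sequence attached to (\ref{basic}), the kernel and the cokernel of the natural map $U[t]\to\cX$ are subquotients of $E\otimes_R\cN$. Hence they are finitely generated over $\cR[\chi]$.

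Let $T_j=H_j({\bf x};U)$. The proof of Lemma \ref{homology}, carried out over the Noetherian ring $\cR[\chi]$, shows that the kernel $\cK_j$ and the cokernel $\cC_j$ of
\[
T_j[t]\To H_j({\bf x};\cX)
\]
are finitely generated over $\cR[\chi]$. Both are annihilated by $R_+$.

Choose $i$ with $I_i\subset R_+$. Then $I_it_i$ annihilates $T_j[t]$, and hence also $\cK_j$. So the component $\cK_{j,(m,n)}$ vanishes as soon as $n_i$ exceeds the $t_i$-degrees of the generators of $\cK_j$. This bound does not depend on $m$. For such $n$ and all $m$ we obtain exact sequences
\[
0\To T_{j,m}\To H_j({\bf x};\cX_{(m,n)})\To\cC_{j,(m,n)}\To0,
\]
and (\ref{koszul}) yields
\[
\reg\cX_{(m,n)}=\max_{0\leq j\leq d}\ \max\{\en T_{j,m}-j,\ \en\cC_{j,(m,n)}-j\}.
\]

Finally we apply Lemma \ref{end} twice. With $q=1$ it applies to the $R_0[\chi]$-modules $T_j$ and gives linear functions with $w_h=0$. With $q=r+1$ it applies to the $R_0[\chi,z_{ij}]$-modules $\cC_j$ and gives linear functions with $w_h\in D$.
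\end{proof}

\begin{Remarks}
(a) The maximum in Theorem \ref{ci} is needed even for one ideal. Let $R=K[x,y,z]/(x^2,y^3)$ and $I=(z)$. Let $L=M=R/(x)\oplus R/(y)$, and let $N$ be the second summand. The periodic resolutions of $R/(x)$ and $R/(y)$ give
\[
\Ext^{2m}_R(L,M/I^nN)=(R/(x))(2m)\oplus(R/(y,z^n))(3m)
\]
for $m,n\geq1$. The regularity of this module is $\max\{2-2m,\ n-3m\}$.

(b) Since Lemma \ref{homology} can be applied repeatedly, Theorem \ref{main} holds when $F$ is any finite composition of functors $\Ext^k_R(L,-)$ and $\Tor_k^R(L,-)$, with varying $k$ and $L$. One may also replace $\cN$ by any finitely generated graded $\cR$-submodule of $M[t]$. For example, the theorem holds for $F(R/\overline{I^n})$, where $R$ is a polynomial ring over a field and the bar denotes integral closure.

(c) Formula (\ref{split}) treats each Koszul homology module separately. Hence each function $\en H_j({\bf x};G_n)$ is eventually the maximum of a constant and an admissible function. When $R$ is a polynomial ring over a field in the variables ${\bf x}$, these are the maximal shifts in the minimal free resolution of $G_n$. For any $R$, the case $j=d$ describes $\en H^0_{R_+}(G_n)=\en H_d({\bf x};G_n)-d$. For the modules $R/I^n$ this invariant is studied by Hoa, Nguyen and Trung \cite{HNT}.
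\end{Remarks}

\end{document}
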